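\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Approximate representability of amenable group actions]{Approximate representability of amenable group actions tensored with the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
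Let $\alpha$ be an action of a countable discrete amenable group on a simple separable nuclear C$^*$-algebra, and let $\W$ be the Razak-Jacelon algebra. We prove that $\alpha\otimes\id_{\W}$ is approximately representable exactly when $\alpha$ fixes every trace and the characteristic invariants of $\alpha$ and of its extensions to the factors generated by extremal traces are trivial. Nawata obtained this for outer actions of finite abelian groups on monotracial algebras. We also prove that the criterion fails for every non-amenable group.
\end{abstract}
\maketitle

\section*{Introduction}

By work of Connes, Jones \cite{Jo} and Ocneanu \cite{Oc}, an action of a countable amenable group on the injective II$_1$ factor is determined up to cocycle conjugacy by its inner part and its characteristic invariant. When that invariant is trivial, the action is a limit of inner actions given by unitary representations. The C$^*$-algebraic form of this property is Izumi's approximate representability \cite{I}. For abelian groups it is dual to the Rohlin property (see also \cite{BS}).

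In general, $K$-theory obstructs approximate representability. Tensoring with the trivial action on the Razak-Jacelon algebra $\W$ (\cite{J}, \cite{Raz}) removes the $K$-theory and keeps the traces, so one can ask which obstructions survive. Nawata \cite{Na1} answered this for an outer action $\alpha$ of a finite abelian group on a simple separable nuclear monotracial C$^*$-algebra $A$. He proved that $\alpha\otimes\id_{\W}$ is approximately representable precisely when the extension $\tilde\alpha$ to $\pi_{\tau_A}(A)''$ has trivial characteristic invariant.

Nawata later classified the outer $\W$-absorbing actions of all finite groups on $\W$ \cite{Na3} and the aperiodic automorphisms of $\W$ \cite{Na4}. Both papers prove forms of approximate representability along the way. He treated strongly outer actions of amenable groups in \cite{Na2}. All of these results concern outer actions and a single trace. Gardella's recent classification \cite{Ga} allows many traces, but concerns strongly outer actions on unital algebras. Outer actions on traceless algebras are covered by Szab\'o's absorption theorem \cite{Sz1}.

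In this paper we answer the question for all actions of all countable amenable groups on all simple separable nuclear C$^*$-algebras. Traces may be unbounded. For an invariant trace $\tau$, we write $\tilde\alpha^\tau$ for the extension of $\alpha$ to $\pi_\tau(A)''$.

\begin{thmA}(Theorem \ref{thm:main})\\
Let $\alpha$ be an action of a countable discrete amenable group on a simple separable nuclear C$^*$-algebra $A$. Then $\alpha\otimes\id_{\W}$ is approximately representable if and only if\\
(a) every trace on $A$ is $\alpha$-invariant;\\
(b) the characteristic invariant of $\tilde\alpha^\tau$ is trivial for every extremal trace $\tau$;\\
(c) the characteristic invariant of $\alpha$ is trivial.
\end{thmA}

Condition (c) is automatic if $\alpha$ is outer, and it follows from (b) if $A$ has a trace. The next theorem shows that the class of groups cannot be enlarged at all.

\begin{thmB}(Corollary \ref{cor:amenable})\\
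For a countable discrete group $\Gamma$, the following are equivalent:\\
(i) $\Gamma$ is amenable;\\
(ii) $\alpha\otimes\id_{\W}$ is approximately representable whenever $\alpha$ is an action of $\Gamma$ on a simple separable nuclear monotracial C$^*$-algebra and $\tilde\alpha$ has trivial characteristic invariant;\\
(iii) $\alpha\otimes\id_{\W}$ is approximately representable for the Bernoulli shift $\alpha$ on $\bigotimes_\Gamma M_2$.
\end{thmB}

Examples \ref{ex:nonsimple} and \ref{ex:nonnuclear} show that simplicity and nuclearity are also needed in Theorem A.

In \cite{Na1}, implementing unitaries are found one at a time by a $2\times2$ matrix argument and then corrected to a representation, using that the group is finite and abelian. We construct the whole representation at once. We first solve the relations modulo tracially small elements and lift the solution over a cone. The error is absorbed in a small added summand, which produces a homomorphism from a Razak building block. Tensoring with $\W$ then gives an exact solution, and a $2\times2$ matrix argument as in \cite{Na1} moves it into place.

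The passage through cones follows the pattern of \cite{TWW}. Convex averaging and small absorbing summands also occur, without group actions, in \cite{OA}. Our comparison tool is Matui and Sato's property (SI) \cite{MS}, in the equivariant form due to Sato \cite{Sa} and Szab\'o \cite{Sz2}. The proof of Theorem B uses Popa's ideas of malleability and spectral gap \cite{P1}, \cite{P2}.

\section{Preliminaries}

\subsection{Group actions}

Throughout, $\Gamma$ is a countable discrete group with identity $\iota$. We write $\Q$ for the universal UHF algebra and $\R$ for the injective II$_1$ factor. These algebras and $\W$ always carry the trivial action. Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $E^\omega$ be the norm ultrapower of a C$^*$-algebra $E$. Induced actions on multiplier algebras and ultrapowers keep their names. The full crossed product $A\rtimes\Gamma$ carries the action $\Ad(\lambda)$, where the $\lambda_g$ are the canonical unitaries.

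We often use Kirchberg's \textit{$\eps$-test} \cite[Lemma A.1]{Kir}. Consider countably many conditions $\lim_{n\to\omega}f_n^{(i)}(\xi_n)=0$ on a sequence $(\xi_n)_n$, where $f_n^{(i)}\geq0$. The test says that if any finitely many of these limits can be made arbitrarily small at the same time, then one sequence satisfies all the conditions.

Let $\delta$ be an action of $\Gamma$ on a unital C$^*$-algebra $M$ with trivial center, and let $N(\delta)$ be the normal subgroup of those $g$ for which $\delta_g$ is inner. The \textit{characteristic invariant of $\delta$ is trivial} if there is a unitary representation $v$ of $N(\delta)$ in $M$ such that
$$
\delta_k=\Ad(v_k),\qquad \delta_g(v_k)=v_{gkg^{-1}}\qquad(g\in\Gamma,\ k\in N(\delta)).
$$
For an action $\alpha$ on a simple C$^*$-algebra $A$, we apply these definitions to $M(A)$. Tensoring with a trivial action does not change $N(\alpha)$. Indeed, a non-zero slice of a unitary implementing $\alpha_g\otimes\id$ is a multiple of a unitary implementing $\alpha_g$. The same holds for factors.

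Suppose that $A$ is an invariant subalgebra of a unital C$^*$-algebra with an action $\alpha$. The \textit{defects} of a family $x=(x_g)_{g\in\Gamma}$ in that algebra are the elements
$$
x_ga-\alpha_g(a)x_g,\quad x_gx_k-x_{gk},\quad x_g^*-x_{g^{-1}},\quad x_\iota-1,\quad \alpha_g(x_k)-x_{gkg^{-1}},
$$
where $a\in A$ and $g,k\in\Gamma$.

\begin{Def}(Cf. \cite{I} and \cite[Section 4]{BS}.)
An action $\alpha$ on a separable C$^*$-algebra $A$ is \textit{approximately representable} if there are contractions $x_g\in A^\omega$ such that $ra=ar=0$ for every defect $r$ and every $a\in A$.
\end{Def}

For finite abelian $\Gamma$, averaging $x_g$ over $\Gamma$ recovers the definition in \cite{Na1}.

Call an equivariant homomorphism $\varphi\colon C\to E^\omega$ \textit{extendable} if it extends to an equivariant homomorphism $\Psi\colon C\rtimes\Gamma\to E^\omega$. As observed in \cite{BS}, $\alpha$ is approximately representable if and only if the inclusion $A\to A^\omega$ is extendable. In one direction, put $\Psi(a\lambda_g)=ax_g$. In the other, apply the $\eps$-test to $\Psi(e_j\lambda_g)$ for an approximate unit $(e_j)$ of $A$.

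For separable $C$, we may also apply the $\eps$-test to the values of maps on a countable dense subset. Thus $\varphi$ is extendable as soon as there are equivariant, asymptotically multiplicative, completely positive contractive (c.p.c.) maps $\Psi_j\colon C\rtimes\Gamma\to E^\omega$ with $\Psi_j|_C\to\varphi$ pointwise.

\subsection{Traces and actions on injective factors}

A \textit{trace} on a simple C$^*$-algebra $A$ is a non-zero densely defined lower semicontinuous tracial weight. We put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\geq0$. The traces taking the value $1$ at a fixed non-zero positive element of the Pedersen ideal $\mathrm{Ped}(A)$ form a compact convex set, for pointwise convergence on $\mathrm{Ped}(A)$. We call this set a \textit{base}. Put $M_\tau=\pi_\tau(A)''$. The traces dominated by a multiple of $\tau$ are those of the form $\tau(z\,\cdot\,)$ with $z\neq0$ positive and central in $M_\tau$. In particular, $\tau$ is extremal if and only if $M_\tau$ is a factor.

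We need the following case of Ocneanu's classification.

\begin{thm}\label{thm:oc}(\cite[Chapter 2]{Oc}; see also \cite{M}.)
Let $\delta$ and $\delta'$ be trace preserving actions of a countable amenable group on an injective factor of type II$_1$ or II$_\infty$ with separable predual. If $N(\delta)=N(\delta')$ and both characteristic invariants are trivial, then $\delta$ and $\delta'$ are cocycle conjugate.
\end{thm}

For a von Neumann algebra $M$ with separable predual, consider the bounded sequences tending to $0$ strongly$^*$ along $\omega$. The \textit{Ocneanu ultrapower} of $M$ is the quotient of their normalizer by these sequences. It is a von Neumann algebra containing $M$ as a von Neumann subalgebra \cite[Chapter 5]{Oc}.

\subsection{The Razak-Jacelon algebra}

The algebra $\W$ is simple, separable, nuclear and monotracial. We use two further facts. First, $B\otimes\W\cong\W$ for every simple separable nuclear monotracial $B$ (\cite{CE}, \cite{EGLN}). Second, two homomorphisms $\varphi,\psi\colon\W\to\W$ with $\tau_\W\circ\varphi=\tau_\W\circ\psi$ are approximately unitarily equivalent, with unitaries in the unitization $\W^\sim$ \cite[Theorem 1.0.1 and Proposition 6.2.3]{Rob}. In a matrix algebra, $1_i$ denotes the projection onto the first $i$ coordinates.

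\begin{lem}\label{lem:shift}
For every finite set $\F\subset\W$ and $\eps>0$, there are $n\geq1$ and a unitary $U\in M_{2n+1}(\W^\sim)$ with $\|U(1_n\otimes w)U^*-1_{n+1}\otimes w\|<\eps$ for all $w\in\F$.
\end{lem}
\begin{proof}
Let $B$ be the inductive limit of the algebras $M_{3^j}\oplus M_{3^j}$, $j\geq0$, with multiplicity matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. It is simple and monotracial. The projection $p=(0,1)$ at stage $0$ has trace $1/2$. Hence $w\mapsto p\otimes w$ and $w\mapsto(1-p)\otimes w$ are approximately unitarily equivalent in $B\otimes\W$. Approximate an implementing unitary at a stage $j\geq1$ and pass to the first summand. There $p$ and $1-p$ have ranks $n$ and $n+1$, where $2n+1=3^j$. Multiplying by permutation matrices gives $U$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $P,P'$ be projections in a C$^*$-algebra $F$ such that $P\otimes1_n\precsim P'\otimes1_{n+1}$ and $P'\otimes1_n\precsim P\otimes1_{n+1}$ for all $n$. Then there are contractions $Z_j=PZ_jP'$ in $F\otimes\Q\otimes\W^\sim$ such that, for all $w\in\W$,
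$$
[Z_j,w]\to0,\qquad (Z_j^*Z_j-P')w\to0,\qquad (Z_jZ_j^*-P)w\to0 .
$$
\end{lem}
\begin{proof}
The Murray-von Neumann monoid of $F\otimes\Q$ is uniquely divisible. In it, $u+c=v+c$ implies $u=v$, provided that $c\leq mu$ and $c\leq mv$ for some $m$. Indeed, induction gives $mu+c=mv+c$, and therefore $2mu=mu+mv=2mv$.

Take $n$ and $U$ from Lemma \ref{lem:shift}, and put $a=[P]$ and $b=[P']$. Since $2nb\leq(2n+1)a$, we can write $(n+1)a=nb+x$ with $x\geq a/2$. Likewise $(n+1)b=na+y$ with $y\geq b/2$. Then
$$
(2n+1)a+n^2a=(n+1)x+ny+n^2a ,
$$
and $n^2a$ can be cancelled. The same applies to $b$. Let $e$ and $f$ be projections with classes $x/(2n+1)$ and $y/(2n+1)$. We obtain
$$
P\sim(e\otimes1_{n+1})\oplus(f\otimes1_n),\qquad P'\sim(e\otimes1_n)\oplus(f\otimes1_{n+1}).
$$
Put $z=1_{n+1}U1_n$. For $w\in\F$, the elements $[z,w]$, $(z^*z-1_n)w$ and $(zz^*-1_{n+1})w$ have norm at most $2\eps$. Transport $(e\otimes z)\oplus(f\otimes z^*)$ by the two equivalences, and let $\F$ increase and $\eps$ decrease.
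\end{proof}

We shall use the Razak building block
$$
I=\{f\in C([0,1],M_2)\mid f(0)=\diag(0,c),\ f(1)=\diag(c,c)\text{ for some }c\in\mathbb C\}.
$$
Let $\chi(f)=c$ and $\mathbf b(t)=\diag(t,1)$. Then $\ker\chi=C_0((0,1),M_2)$ is the ideal generated by $\mathbf b-\mathbf b^2$. Part (i) below is the simplest case of the presentations of building blocks in \cite{JW}.

\begin{lem}\label{lem:block}
(i) Let $b$ be a positive contraction and $s$ an element of a C$^*$-algebra, with $s^*s=b-b^2$ and $bs=s$. Then there is a homomorphism $\mu\colon I\to C^*(b,s)$ with $\mu(\mathbf b)=b$.\\
(ii) Let $q\in\Q$ be a projection of trace $1/3$. There are asymptotically multiplicative c.p.c. maps $\theta_j\colon\W\to I\otimes\Q\otimes\W$ such that $(\chi\otimes\id)\theta_j(w)=q\otimes w$ and $\min_t\|\theta_j(w)(t)\|\to\|w\|$ for all $w\in\W$.
\end{lem}
\begin{proof}
(i) The algebra $I$ is generated by $\mathbf b$ and $\mathbf s(t)=(t-t^2)^{1/2}e_{21}$. Represent $b$ and $s$ faithfully, and let $\K_1$ be the spectral subspace of $b$ for $(0,1)$. The polar part of $s$ maps $\K_1$ isometrically onto a subspace $\K_2$ of $\ker(1-b)$. Let $f\in I$ act as $(f_{ij}(b|_{\K_1}))_{ij}$ on $\K_1\oplus\K_2\cong\K_1\oplus\K_1$, as $\chi(f)$ on $\ker(1-b)\ominus\K_2$, and as $0$ on $\ker b$. This representation sends $\mathbf b$ to $b$ and $\mathbf s$ to $s$.

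(ii) Given $\F$ and $\eps$, take $n$ and $U$ from Lemma \ref{lem:shift}. Choose a unital copy of $M_{3n}$ in $\Q$ containing $q$. For $n\leq i<2n$, the unitary $1_{i-n}\oplus U\oplus U^*\oplus1$ in $M_{6n}(\W^\sim)$ is connected to $1$. It carries $1_i\otimes w$ to within $\eps$ of $1_{i+1}\otimes w$ for $w\in\F$. So $w\mapsto1_i\otimes w$ is joined to $w\mapsto1_{i+1}\otimes w$ by a path of unitary conjugations, followed by a line segment between two homomorphisms which are $\eps$-close on $\F$.

Concatenate these paths and add scalar unitary conjugations at both ends. We get a point-norm continuous path of c.p.c. maps from $w\mapsto\diag(0,q)\otimes w$ to $w\mapsto\diag(q,q)\otimes w$. On $\F$, each of them is multiplicative up to $\eps^2$ and norm preserving up to $\eps$. This path is a map into $I\otimes\Q\otimes\W$. Now let $\F$ increase and $\eps$ decrease.
\end{proof}

\subsection{Relative central sequence algebras}\label{sec:rel}

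In this subsection $\Gamma$ is amenable, and $\gamma$ is an action of $\Gamma$ on a simple separable nuclear $\Q$-stable C$^*$-algebra $E$. Let $T$ be a base of traces on $E$, which is empty if $E$ has no trace. For $\tau\in T$ and $x\in E$, put
$$
\nu_\tau(x)=\inf\{\eps>0\mid d_\tau((|x|-\eps)_+)\leq\eps\}.
$$
By the standard inequalities for distribution functions \cite{FK}, $\nu_\tau$ is subadditive and $*$-invariant, and it does not increase under multiplication by contractions. Moreover,
\begin{equation}\label{eq:nu}
\nu_\tau(x)\leq\min\{\|x\|,\ d_\tau(|x|),\ \tau(x^*x)^{1/3}\}.
\end{equation}
For $x=(x_n)_n\in E^\omega$, let $\nu(x)=\lim_\omega\sup_{\tau\in T}\nu_\tau(x_n)$, and put $J=\{x\mid\nu(x)=0\}$. This is a closed ideal of $M(E)^\omega$. It does not depend on the base, so it is invariant. We write $x\equiv y$ if $x-y\in J$.

Call $x$ \textit{large} if $x\neq0$ and $\lim_\omega\nu_{\tau_n}(x_n)>0$ for every sequence $(\tau_n)_n$ in $T$. The second condition says that $x$ avoids a certain family of closed ideals containing $J$. Non-zero elements of $E$ are large. If $T$ is empty, then $J=E^\omega$ and every non-zero element is large.

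For positive $d\in J$, positive large $z$ and $\eta>0$,
\begin{equation}\label{eq:comp}
\text{there is $t\in\overline{zE^\omega}$ with $t^*t=(d-\eta)_+$.}
\end{equation}
Indeed, $E$ has strict comparison by traces, and it is purely infinite if $T$ is empty (\cite{Ror}, \cite{H}, \cite{ERS}). Hence for some $\eps>0$ we have $(d_n-\eta)_+\precsim(z_n-\eps)_+$ for $\omega$-almost all $n$. Take $t_n\in\overline{(z_n-\eps)_+E}$ with $t_n^*t_n=(d_n-\eta-1/n)_+$.

The next lemma is the usual $\sigma$-ideal argument (\cite{Kir}, \cite{KR}).

\begin{lem}\label{lem:sigma}
For every separable invariant C$^*$-subalgebra $S\subset E^\omega$, there is an invariant positive contraction $h\in E^\omega\cap S'$ with $h(S\cap J)=0$ and $(1-h)S\subset J$.
\end{lem}
\begin{proof}
Take approximate units $(e_j)$ of $S\cap J$ and $(e_j')$ of $S$, the first quasicentral in $S$. By F\o lner averaging, we may assume that both are asymptotically invariant. The elements $(1-e_j)e_j'(1-e_j)$ satisfy all the requirements asymptotically, the last one being measured by $\nu$. Apply the $\eps$-test.
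\end{proof}

For a homomorphism $\pi\colon C\to M(E)^\omega$, put
$$
F(\pi)=(E^\omega\cap\pi(C)')/\{y\in E^\omega\cap\pi(C)'\mid y\pi(C)=0\}.
$$
The product $y\pi(c)\in E^\omega$ is well defined for $y\in F(\pi)$. We call $y$ \textit{null} if $y\pi(C)\subset J$. The null elements form a closed ideal. We call $y$ \textit{large} if $y\pi(c)$ is large for some $c$. If $C$ is simple, this then holds for every $c\neq0$.

The following is a variant of equivariant property (SI). The method is that of \cite{MS}, \cite{Sa} and \cite{Sz2}. We give the proof because we need this exact form.

\begin{pro}\label{pro:SI}
Let $\kappa$ be an action of $\Gamma$ on a non-elementary simple separable nuclear C$^*$-algebra $C$, and let $\pi\colon C\to M(E)^\omega$ be an equivariant homomorphism. Assume that $N(\kappa)$ acts trivially on $F(\pi)$. Let $x,y\in F(\pi)^\gamma$ be positive contractions such that $x$ is null and $yy_0=y_0$ for some large positive $y_0\in F(\pi)$. Then there is $s\in F(\pi)^\gamma$ with $s^*s=x$ and $ys=s$.
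\end{pro}
\begin{proof}
We suppress $\pi$ and lift $x,y,y_0$ to positive elements of $E^\omega\cap C'$ of the same norms. Fix finite sets $\F\subset C$ and $K\subset\Gamma\setminus N(\kappa)$, a number $\eps>0$, and a pure state $\rho$ of $C$.

By nuclearity, $\id_C$ is approximated by c.p.c. maps factoring through matrix algebras. Take a square root of the Choi matrix of the second map, and replace the first map by a direct sum of copies of itself. The composition then has the form $a\mapsto\sum_{i,j}\sigma(a)_{ij}c_i^*c_j$, where $\sigma\colon C\to M_m$ is c.p.c. and $\sum_ic_i^*c_i\leq1$. The image of the GNS representation of $\rho$ contains no non-zero compact operator. By Voiculescu's theorem and Kadison's transitivity theorem (see \cite[Chapter 1]{BO}), we thus find $b_1,\dots,b_m\in C$ with
$$
\rho(b_i^*b_j)=\delta_{ij},\qquad\Big\|\sum_{i,j}\rho(b_i^*ab_j)c_i^*c_j-a\Big\|<\eps\quad(a\in\F).
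$$

Let $\eta>0$. Kishimoto's lemma \cite[Lemma 1.1]{K} says that, for an outer automorphism $\theta$ of $C$ and $b\in C$, every non-zero hereditary subalgebra contains positive elements $e$ of norm one with $\|eb\,\theta(e)\|$ arbitrarily small. Excise $\rho$, and then apply this lemma repeatedly, passing each time to a smaller hereditary subalgebra. We obtain positive contractions $e,e'\in C$ with $ee'=e'\neq0$ and
$$
\|e(b_i^*ab_j-\rho(b_i^*ab_j))e\|<\eta,\qquad\|eb_i^*\kappa_g(b_je)\|<\eta
$$
for all $i,j$, all $a\in\F\cup\{1\}$ and all $g\in K$.

The element $y_0e'$ is large, and $c_jx^{1/2}\in J$. Apply \eqref{eq:comp} to a member of an approximate unit of $J$. This gives a contraction $t\in\overline{y_0e'E^\omega}$ with $\|(t^*t-1)c_jx^{1/2}\|<\eta$ for all $j$. Note that $et=t=yt$. Put $r=\sum_jb_jtc_jx^{1/2}$. Then $yr=r$. Up to errors tending to $0$ with $\eta$, we have $r^*\gamma_g(r)\approx0$ for $g\in K$ and
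$$
r^*ar\approx x^{1/2}\Big(\sum_{i,j}\rho(b_i^*ab_j)c_i^*c_j\Big)x^{1/2}\qquad(a\in\F\cup\{1\}).
$$
The $\eps$-test now yields $r\in E^\omega$ with
$$
yr=r,\quad r^*r\leq x,\quad r^*ar=xa\ \ (a\in C),\quad r^*\gamma_g(r)=0\ \ (g\notin N(\kappa)).
$$
It follows that $(ar-ra)^*(ar-ra)=a^*(r^*r-x)a\leq0$. Hence $r$ commutes with $C$, and $r^*r=x$ in $F(\pi)$.

For a finite set $S\subset\Gamma/N(\kappa)$, put $s=|S|^{-1/2}\sum_{g\in S}\gamma_g(r)\in F(\pi)$. Then $s^*s=x$, $ys=s$ and $\|\gamma_g(s)-s\|^2\leq|gS\triangle S|/|S|$. Let $S$ run through a F\o lner sequence and apply the $\eps$-test again.
\end{proof}

\section{Approximate representability}

We begin with the necessity of the conditions in Theorem A. This part needs neither amenability nor nuclearity.

\begin{lem}\label{lem:char}
Let $\delta$ be an action of $\Gamma$ on a unital C$^*$-algebra $\tilde M$, and let $M$ be an invariant unital subalgebra with trivial center. Assume that a unitary of $M$ which implements $\delta_k$ on $M$ also implements it on $\tilde M$. Suppose that $u$ is a unitary representation of $\Gamma$ in $\tilde M$ with $\Ad(u_g)=\delta_g$ on $M$ and $\delta_g(u_k)=u_{gkg^{-1}}$. Then the characteristic invariant of $\delta|_M$ is trivial.
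\end{lem}
\begin{proof}
Let $G$ be the group of pairs $(k,v)\in\Gamma\times U(M)$ with $\delta_k=\Ad(v)$. It is a central extension of $N(\delta|_M)$ by $\mathbb T$, and $\Gamma$ acts on it by $g\cdot(k,v)=(gkg^{-1},\delta_g(v))$. Let $G_0$ be the subgroup generated by all $(g\cdot p)p^{-1}$ with $g\in\Gamma$ and $p\in G$. Conjugation by $(k,v)$ is the action of $k$, so $G_0$ contains all commutators. For $(k,v)\in G$ we have
$$
u_{gkg^{-1}k^{-1}}=u_g\delta_k(u_g^*)=u_gvu_g^*v^*=\delta_g(v)v^* .
$$
Thus $G_0$ lies in the subgroup $\{(k,v)\mid u_k=v\}$, which meets $\mathbb T$ trivially. The identity character of $\mathbb T$ therefore extends to the discrete abelian group $G/G_0$. The kernel of the resulting invariant character of $G$ is the graph of the required representation.
\end{proof}

\begin{pro}\label{pro:nec}
Let $\alpha$ be an action of $\Gamma$ on a simple separable C$^*$-algebra $A$. If $\alpha\otimes\id_\W$ is approximately representable, then (a), (b) and (c) in Theorem A hold.
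\end{pro}
\begin{proof}
Put $C=A\otimes\W$ and $\kappa=\alpha\otimes\id_\W$, and let $x_g=(x_{g,n})_n$ be as in the definition. Let $\tau$ be a trace on $A$, and put $\tau'=\tau\otimes\tau_\W$. For $c\in C_+$ we have $\kappa_g(c)=\lim_\omega x_{g,n}cx_{g,n}^*$. Lower semicontinuity gives $\tau'\circ\kappa_g\leq\tau'$ for all $g$, and (a) follows.

Let $\tau$ be extremal, and let $\tilde M$ be the Ocneanu ultrapower of $M_{\tau'}=M_\tau\bar\otimes\R$. For a bounded sequence $(y_n)_n$ in $M_{\tau'}$ and $c_1,c_2\in\mathrm{Ped}(C)$,
$$
\lim_\omega\|y_nx_{g,n}c_1c_2\|_2\leq\|c_2\|\lim_\omega\|y_n\kappa_g(c_1)\|_2 .
$$
The analogous estimate holds for $x_{g,n}^*$. Hence $(x_{g,n})_n$ normalizes the strongly$^*$ null sequences and defines an element $u_g\in\tilde M$. All defects of $u$ vanish, and by normality $\Ad(u_g)=\tilde\alpha_g^\tau$ on $M_\tau$. Lemma \ref{lem:char} gives (b).

Finally, the extension $\Psi$ of $C\to C^\omega$ is a nondegenerate homomorphism into $\overline{CC^\omega C}$. Apply Lemma \ref{lem:char} to $M(A)\subset M(\overline{CC^\omega C})$ and $u_g=\Psi(\lambda_g)$ to get (c).
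\end{proof}

In the next three lemmas, $\Gamma$ is amenable, $A$ is a non-elementary simple separable nuclear C$^*$-algebra, and $\alpha$ satisfies (a), (b) and (c). We fix a representation $v$ of $N(\alpha)$ given by (c).

\begin{lem}\label{lem:tracial}
Suppose that $A$ has a trace. Then there are contractions $x_g\in(A\otimes\Q)^\omega$ such that $ra,ar\in J$ for every defect $r$ and every $a\in A$.
\end{lem}
\begin{proof}
Let $T$ be a base of traces on $A$. Fix finitely many of the defects $r$, regarded as functions of a family $x$, and finitely many $a\in\mathrm{Ped}(A)$. For a family $x$ of contractions in $A\otimes\Q$, put
$$
\Delta(x)=\sum_{r,a}\big(a^*r(x)^*r(x)a+a\,r(x)r(x)^*a^*\big),\qquad f_x(\tau)=(\tau\otimes\tau_\Q)(\Delta(x)).
$$
Each $f_x$ is continuous and affine on $T$. By \eqref{eq:nu} and the $\eps$-test, it suffices to make $\sup_Tf_x$ arbitrarily small.

The function $f=\inf_xf_x$ is upper semicontinuous. By Kaplansky's density theorem, $f(\tau)$ does not change if $x$ is allowed to be a family of contractions in $M_\tau\bar\otimes\R$.

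We first show that $f(\tau)=0$ for extremal $\tau$. Put $G=\Gamma/N(\tilde\alpha^\tau)$. By \cite{C}, there is a unitary representation $\rho$ of $G$ in $\R$ with $\tau_\R(\rho_g)=0$ for $g\neq\iota$. The action $\bigotimes_{\mathbb N}\Ad(\rho)$ of $G$ is outer, because no $g\neq\iota$ fixes all central sequences. Let $\delta$ be its pullback to $\Gamma$, tensored with $\id_{B(\ell^2)}$ if $M_\tau$ is infinite. In the Ocneanu ultrapower, the unitary representation $u_g=(\rho_g^{\otimes n}\otimes1)_n$ implements $\delta_g$ on the constants and satisfies $\delta_g(u_k)=u_{gkg^{-1}}$. By Theorem \ref{thm:oc}, we may identify $\tilde\alpha^\tau_g\otimes\id_\R$ with $\Ad(c_g)\circ\delta_g$ for a $\delta$-cocycle $c$. The family $(c_gu_g)_g$ has zero defects for this action, so $f(\tau)=0$.

Next we show that $f$ is convex. Let $\tau=t\tau_1+(1-t)\tau_2$ with $0<t<1$. Write $\tau_i=\tau(z_i\,\cdot\,)$ with $z_i$ in the center $Z$ of $M_\tau$. By (a), $\Gamma$ acts trivially on $Z$. For a family $x$, let $\omega_x$ be the normal positive functional $z\mapsto(\tau\otimes\tau_\R)(z\Delta(x))$ on $Z$. Given families $x$ and $y$ in $A\otimes\Q$, choose a projection $p\in Z$ with $\omega_x\leq\omega_y$ on $pZ$ and $\omega_y\leq\omega_x$ on $(1-p)Z$. The family $x'=px+(1-p)y$ satisfies $\Delta(x')=p\Delta(x)+(1-p)\Delta(y)$. Therefore
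$$
f(\tau)\leq\omega_{x'}(1)=t\,\omega_{x'}(z_1)+(1-t)\,\omega_{x'}(z_2)\leq tf_x(\tau_1)+(1-t)f_y(\tau_2).
$$
Thus $f$ is convex, and Bauer's maximum principle gives $f=0$ on $T$.

Since $M_2\otimes\Q\cong\Q$, taking direct sums shows that the set of the functions $f_x$ is closed under midpoints. Suppose that $\sup_Tf_x\geq\eps>0$ for all $x$. By the Hahn-Banach theorem, there is a probability measure on $T$ for which every $f_x$ has integral at least $\eps$. Then $f\geq\eps$ at its barycenter, a contradiction.
\end{proof}

The following lemma lets us treat algebras with and without traces together.

\begin{lem}\label{lem:cone}
There are a simple separable nuclear $\Q$-stable C$^*$-algebra $B$ with an action $\beta$, a nondegenerate equivariant inclusion $A\subset M(B)$, an invariant projection $p\in M(B)\cap A'$, contractions $x_g\in M(B)^\omega$ and an invariant positive contraction $h\in B^\omega$ such that\\
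(1) $pBp\cong A\otimes\Q$ equivariantly, with $pa$ corresponding to $a\otimes1$;\\
(2) $\beta_k=\Ad(v_k)$ for $k\in N(\alpha)$;\\
(3) $h$ commutes with $A$ and all $x_g$, and $hra=har=0$ for every defect $r$ and $a\in A$;\\
(4) $f(h)a\equiv pa$ and $f(h)a\neq0$ for all non-zero $a\in A$ and all $f\in C_0(0,1]$ with $f(1)=1$.
\end{lem}
\begin{proof}
If $A$ has a trace, take $B=A\otimes\Q$, $p=1$ and $x_g$ from Lemma \ref{lem:tracial}. Obtain $h$ from Lemma \ref{lem:sigma}, applied to the C$^*$-algebra generated by $A$ and all $\beta_k(x_g)$.

Suppose that $A$ has no trace. Compose the conditional expectation from $A\rtimes\Gamma$ onto $A\rtimes N(\alpha)$ with the homomorphism $a\lambda_k\mapsto av_k$. This gives an equivariant conditional expectation onto $A$. Let $X$ be the associated Hilbert $A$-module, on which $A\rtimes\Gamma$ acts from the left. Put $B=\mathbb K(X)\otimes\Q$, with the action induced by $\Ad(\lambda)$. Let $p$ be the projection onto the summand $A$ of $X$. Then (1) holds, and $B$ is Morita equivalent to $A\otimes\Q$.

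For $k\in N(\alpha)$, put $z_k=v_k^*\lambda_k$. Right multiplication by $z_k$ is trivial on $X$. So is left multiplication, since $z_ka\lambda_g=a\lambda_gz_{g^{-1}kg}$. This proves (2). Put $x_g=\lambda_g$. Let $h$ be given by an asymptotically invariant approximate unit of $B$ which is quasicentral for $A$ and all $\lambda_g$. All defects vanish and $hpa=pa$, so (3) and (4) hold.
\end{proof}

We now enlarge $B$ to make room for $h-h^2$. Let $\Lambda$ be the quotient of $\Gamma\times\Gamma$ by the normal subgroup generated by $\{(k,k)\mid k\in N(\alpha)\}$. Let $V$ be the direct sum of the trivial and the left regular representations of $\Lambda$, and put $\mathbb K=\mathbb K(\mathbb C\oplus\ell^2(\Lambda))$. Define
$$
E=B\otimes\mathbb K\otimes\Q,\qquad\gamma_g=\beta_g\otimes\Ad(V_{(g,g)})\otimes\id .
$$
Then $A\subset M(E)$, and $\gamma_k=\Ad(v_k)$ for $k\in N(\alpha)$. Let $e\in\mathbb K\otimes\Q$ be the projection onto $\mathbb C$, tensored with $1$. Let $\mathrm{Tr}$ be the trace on $\mathbb K\otimes\Q$ with $\mathrm{Tr}(e)=1$.

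\begin{lem}\label{lem:boundary}
Let $\eps\in(0,1)$ be rational. There are positive contractions $m_n\geq e$ in $\mathbb K\otimes\Q$ with $d_{\mathrm{Tr}}(m_n-e)\leq\eps$, and a non-zero equivariant homomorphism $\Phi\colon(A\rtimes\Gamma)\otimes I\to E^\omega$, such that
$$
\Phi(a'a\otimes f)=a'\Phi(a\otimes f),\qquad\Phi(a\otimes f)\equiv\chi(f)\,(pa\otimes m_n)_n
$$
for all $a,a'\in A$ and $f\in I$. Here $\Gamma$ acts trivially on $I$.
\end{lem}
\begin{proof}
Replace $x_g$ by $x_g\otimes V_{(g,\iota)}\otimes1$ and regard $h$ as an element of $M(E)^\omega$. Property (3) of Lemma \ref{lem:cone} remains true. Writing $a$ as a product of two elements of $A$, we deduce from it that $h(x_ga-\alpha_g(a)x_g)=0$.

\textit{Step 1: an action of $\Lambda$.} Let $F=F(\pi)$ for the inclusion $\pi\colon A\to M(E)^\omega$. Put $\tilde H=\overline{hE^\omega h}\cap A'$, and let $H$ be its image in $F$. This is a hereditary subalgebra.

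Represent $M(E)^\omega$ faithfully on a Hilbert space $\K$, and put $\K_0=\overline{hA\K}$. This subspace reduces $A$, $\tilde H$ and all $\gamma_k(x_g)$, and all defects vanish on it. In particular, $u_g=x_g|_{\K_0}$ is a unitary representation which is covariant for $A$. An element $y\in\tilde H$ vanishes on $\K_0$ if and only if $yA=0$. So $H$ acts faithfully on $\K_0$.

For $y\in\tilde H$ we have $x_gyx_g^*\in\tilde H$, because $x_g$ commutes with $h$ and
$$
ax_gyx_g^*=x_g\alpha_g^{-1}(a)yx_g^*=x_gy\alpha_g^{-1}(a)x_g^*=x_gyx_g^*a .
$$
Hence $\rho_g=\Ad(u_g)$ is an action on $H$, and $\gamma_k\rho_g\gamma_k^{-1}=\rho_{gk'}$ with $gk'=kgk^{-1}$. It follows that $\sigma_{(g,k)}=\rho_{gk^{-1}}\gamma_k$ is an action of $\Gamma\times\Gamma$ on $H$. For $k\in N(\alpha)$, the automorphism $\gamma_k=\Ad(v_k)$ is trivial on $F$. Therefore $\sigma$ factors through $\Lambda$. For $f\in C_0(0,1]$ and $l\in(\mathbb K\otimes\Q)^\omega$, we have
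\begin{equation}\label{eq:sigma}
\sigma_t(f(h)\otimes l)=f(h)\otimes V_tlV_t^*\qquad(t\in\Lambda)
\end{equation}
in $H$, where tensor products of sequences are taken termwise.

\textit{Step 2: an invariant element which is a projection modulo null elements.} Since $\Lambda$ is amenable, there are finitely supported functions $f_n\colon\Lambda\to[0,1]$ with
$$
\|t\cdot f_n-f_n\|_\infty\to0\quad(t\in\Lambda),\qquad|\{f_n=1\}|/|\mathrm{supp}f_n|\to1 .
$$
For example, take $f_n=\frac1n\sum_{i=1}^n1_{K_n^i\Omega_n}$. Here the finite symmetric sets $K_n$ contain the identity and increase to $\Lambda$, and $|K_n^n\Omega_n|/|\Omega_n|\to1$. View $f_n$ as a diagonal operator on $\ell^2(\Lambda)$. Choose projections $q_n\in\Q$ of trace $\eps/|\mathrm{supp}f_n|$, and put $m_n=e+f_n\otimes q_n$.

For $0\leq i\leq3$, let $h_i$ be obtained by applying to $h$ the function which is $0$ on $[0,i/5]$, is $1$ on $[(i+1)/5,1]$, and is linear in between. Then $h_ih_{i+1}=h_{i+1}$. Put $b=h_1\otimes(m_n)_n\in H$. It is $\sigma$-invariant by \eqref{eq:sigma}. Since $d_{\mathrm{Tr}}(m_n-m_n^2)\to0$, Lemma \ref{lem:cone} (4) shows that $b-b^2$ is null. It also shows that $b\neq0$ and $ba\equiv(pa\otimes m_n)_n$.

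\textit{Step 3: absorbing $b-b^2$.} Let $S\subset S'$ be non-empty finite subsets of $\Lambda$. Let $L_n\subset\{f_n=1\}$ be maximal such that the sets $tL_n$, $t\in S'$, are disjoint. Then $|L_n|\geq|\{f_n=1\}|/|S'|^2$. So the projections $l_n=1_{L_n}\otimes q_n$ satisfy $\lim_\omega\mathrm{Tr}(l_n)>0$. Put
$$
y=h_2\otimes(l_n)_n,\qquad y_0=h_3\otimes(l_n)_n .
$$
Then $by=y$ and $yy_0=y_0$, and $y_0$ is large by Lemma \ref{lem:cone} (4). Proposition \ref{pro:SI} for the trivial group gives $r\in F$ with $r^*r=b-b^2$ and $yr=r$. In particular, $r\in\overline{bFb}\subset H$.

By \eqref{eq:sigma}, the elements $\sigma_t(y)$, $t\in S'$, are mutually orthogonal. Hence $s=|S|^{-1/2}\sum_{t\in S}\sigma_t(r)$ satisfies
$$
s^*s=b-b^2,\qquad bs=s,\qquad\|\sigma_t(s)-s\|^2\leq|tS\triangle S|/|S|\quad\text{if }tS\subset S'.
$$
As $s\in\overline{bFb}$, it has a contractive lift in $E^\omega\cap A'$ with $s=h_0sh_0$. This equation forces membership in $\tilde H$. Invariance under $\sigma$ is expressed by the equations $(\gamma_g(s)-s)a=0$ and $(x_gsx_g^*-s)a=0$. So we can let $S$ run through a F\o lner sequence and apply the $\eps$-test. We obtain $s\in H^\sigma$ with $s^*s=b-b^2$ and $bs=s$.

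\textit{Step 4: the homomorphism.} Lemma \ref{lem:block} (i) gives $\mu\colon I\to H^\sigma$ with $\mu(\mathbf b)=b$. On $\K_0$, its image commutes with $A$ and $u$. We thus get a homomorphism $\Phi$ from $(A\rtimes\Gamma)\otimes I$ to $B(\K_0)\subset B(\K)$.

If $y\in\tilde H$ lifts $\mu(f)$, then $ax_gy=x_gy\alpha_g^{-1}(a)$ vanishes on $\K_0^\perp$. Hence $\Phi(a\lambda_g\otimes f)=ax_gy\in E^\omega$. The map $\Phi$ is equivariant, because $\gamma_k(x_g)=x_{kgk^{-1}}$ and $\gamma_k(y)=y$ on $\K_0$. Finally, $\mu(\ker\chi)$ consists of null elements, so $\Phi(a\otimes f)\equiv\chi(f)ba$.
\end{proof}

The last lemma transfers extendability between homomorphisms which agree modulo $J$.

\begin{lem}\label{lem:transfer}
Let $(E,\gamma)$ be any system as in Section \ref{sec:rel}, and let $(C,\kappa)$ be as in Proposition \ref{pro:SI}. Let $\varphi,\psi\colon C\to E^\omega$ be equivariant homomorphisms, each taking a large value, with $\varphi(c)\equiv\psi(c)$ for all $c$. Assume that $N(\kappa)$ acts trivially on $F(\varphi\oplus\psi)$, where $\varphi\oplus\psi\colon C\to M_2(E)^\omega$. If $\psi$ is extendable, then so is
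$$
\varphi\otimes1_\Q\otimes\id_\W\colon C\otimes\W\to(E\otimes\Q\otimes\W)^\omega .
$$
\end{lem}
\begin{proof}
Put $F=F(\varphi\oplus\psi)$ and $S=C^*(\varphi(C),\psi(C))$. Let $d\in E^\omega$ be a positive contraction acting as a unit on $S$. The classes $P$ of $d\otimes e_{11}$ and $P'$ of $d\otimes e_{22}$ are large projections in $F^\gamma$.

Take $h$ from Lemma \ref{lem:sigma} for $S$. Then $h\varphi(c)=h\psi(c)$, so $h^{1/2}\otimes e_{21}$ defines a contraction $t\in P'F^\gamma P$. The element $P-t^*t$ is null. Apply Proposition \ref{pro:SI} to the direct sum of $n$ copies of $\varphi\oplus\psi$. We get $s\in M_n(F^\gamma)$ with
$$
s^*s=(P-t^*t)\otimes1_n,\qquad(P'\otimes e_{11})s=s .
$$
The column with entries $t\otimes1_n$ and $s$ shows that $P\otimes1_n\precsim P'\otimes1_{n+1}$ over $F^\gamma$. By symmetry, the same holds with $P$ and $P'$ exchanged.

Take $Z_j\in F^\gamma\otimes\Q\otimes\W^\sim$ from Lemma \ref{lem:proj}. Let $z_j\in E^\omega\otimes\Q\otimes\W^\sim$ be the $(1,2)$ entry of a contractive lift of $Z_j$. For $c\in C$ and $w\in\W$, we have $(\gamma_g(z_j)-z_j)\psi(c)=0$ and
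$$
(z_j^*z_j-1)(\psi(c)\otimes1\otimes w)\to0,\qquad z_j(\psi(c)\otimes1\otimes w)z_j^*\to\varphi(c)\otimes1\otimes w .
$$
Let $\Psi$ extend $\psi$. Since $C$ contains an approximate unit of $C\rtimes\Gamma$, the c.p.c. maps $x\otimes w\mapsto z_j(\Psi(x)\otimes1\otimes w)z_j^*$ on $(C\rtimes\Gamma)\otimes\W$ are equivariant and asymptotically multiplicative. Their restrictions to $C\otimes\W$ converge to $\varphi\otimes1\otimes\id$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\alpha$ be an action of a countable discrete amenable group $\Gamma$ on a simple separable nuclear C$^*$-algebra $A$. Then $\alpha\otimes\id_\W$ is approximately representable if and only if (a), (b) and (c) in Theorem A hold.
\end{thm}
\begin{proof}
Proposition \ref{pro:nec} is the only if part. Assume (a), (b) and (c). If $A$ is elementary, then $N(\alpha)=\Gamma$, and $a\lambda_g\otimes w\mapsto av_g\otimes w$ is the required extension. So let $A$ be non-elementary, and use the notation introduced before Lemma \ref{lem:boundary}.

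Put $C=A\otimes\W$, $\kappa=\alpha\otimes\id_\W$ and $E'=E\otimes\Q\otimes\W$. Take $q$ and $\theta_j$ from Lemma \ref{lem:block} (ii). Define an equivariant homomorphism $\varphi\colon C\to E'$ by
$$
\varphi(a\otimes w)=pa\otimes e\otimes q\otimes w .
$$
Let $\Phi_j$ and $m_n^{(j)}$ be given by Lemma \ref{lem:boundary} for $\eps=1/(j+1)$, and put
$$
\Psi_j=(\Phi_j\otimes\id_{\Q\otimes\W})\circ(\id\otimes\theta_j)\colon(A\rtimes\Gamma)\otimes\W\to E^\omega\otimes\Q\otimes\W\subset(E')^\omega .
$$
These maps are c.p.c., equivariant and asymptotically multiplicative. They satisfy $\Psi_j(ac)=a\Psi_j(c)$ for $a\in A$ and $c\in C$. Moreover,
$$
\Psi_j(a\otimes w)-\varphi(a\otimes w)\equiv\big(pa\otimes(m_n^{(j)}-e)\otimes q\otimes w\big)_n .
$$
The elements $(a-\delta)_+$, with $a\in A_+$ and $\delta>0$, span a dense subspace of $A$, and each has bounded rank on a base of traces. So \eqref{eq:nu} gives $\nu(\Psi_j(c)-\varphi(c))\to0$ for all $c\in C$.

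Since $A$ is simple, the kernel of $\Phi_j|_{A\otimes I}$ is $A\otimes I_0$ for a proper ideal $I_0$ of $I$. Such an ideal is annihilated by a point evaluation. Hence
$$
\|\Psi_j(a\otimes w)\|\geq\|a\|\min_t\|\theta_j(w)(t)\|\to\|a\|\|w\| .
$$
By the $\eps$-test, there is a non-zero extendable homomorphism $\psi\colon C\to(E')^\omega$ with $\psi(c)\equiv\varphi(c)$ and $\psi(ac)=a\psi(c)$. The non-zero values of $\varphi$ are large, and therefore so are those of $\psi$.

Put $\pi=\varphi\oplus\psi$. Since $C=AC$, the identity $\pi(ac)=a\pi(c)$ holds for all $a\in M(A)$. If $y$ commutes with $\pi(C)$ and $k\in N(\kappa)=N(\alpha)$, then
$$
\gamma_k(y)\pi(c)=v_ky\pi(v_k^*c)=v_k\pi(v_k^*c)y=y\pi(c).
$$
Thus $N(\kappa)$ acts trivially on $F(\pi)$. By Lemma \ref{lem:transfer}, $\varphi\otimes1_\Q\otimes\id_\W$ is extendable.

Any extension takes values in the corner cut out by the invariant projection $p\otimes e\otimes q\otimes1\otimes1\otimes1$. By Lemma \ref{lem:cone} (1), this corner is $(A\otimes\W\otimes\W\otimes\Q)^\omega$, once the UHF factors are merged. As $\W\otimes\W\cong\W$, we have shown that the map $C\to(C\otimes\Q)^\omega$, $c\mapsto c\otimes1$, is extendable.

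Since $\W$ is $\Q$-stable, there are homomorphisms $\zeta_j\colon\W\otimes\Q\to\W$ with $\zeta_j(w\otimes1)\to w$. Composing an extension with the maps $\id_A\otimes\zeta_j$, we see that the inclusion $C\to C^\omega$ is extendable.
\end{proof}

If $A$ has a trace, then (b) implies (c). Indeed, for extremal $\tau$ and $k\in N(\alpha)$, every unitary of $M_\tau$ implementing $\tilde\alpha_k^\tau$ lies in $M(A)$. So the criterion of \cite{Na1} holds unchanged for amenable groups and without outerness.

\begin{cor}\label{cor:mono}
For any action $\alpha$ of a countable amenable group on a simple separable nuclear monotracial C$^*$-algebra, $\alpha\otimes\id_\W$ is approximately representable exactly when $\tilde\alpha$ has trivial characteristic invariant.
\end{cor}

An action of a countable abelian group on a separable C$^*$-algebra is approximately representable if and only if its dual action has the Rohlin property \cite[Section 4]{BS}. Also, characteristic invariants of groups of prime order are always trivial. This gives the next corollary.

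\begin{cor}
Let $\alpha$ be an action of a countable abelian group $\Gamma$ on a simple separable nuclear C$^*$-algebra $A$. The action $\hat\alpha\otimes\id_\W$ of the compact group $\hat\Gamma$ on $(A\rtimes\Gamma)\otimes\W$ has the Rohlin property if and only if (a), (b) and (c) hold. If $\Gamma$ has prime order, this happens if and only if $\alpha$ fixes every trace.
\end{cor}

\section{Counterexamples}

In this section we show that Theorem \ref{thm:main} fails for every non-amenable group, and that simplicity and nuclearity cannot be omitted.

We first outline the argument for non-amenable groups. Suppose that unitaries $u_g$ approximately represent the Bernoulli shift on $A$. Rotate them from $A\otimes1$ to $1\otimes A$ through automorphisms $\theta_t$ commuting with the shift. We attach a number to the representation $\xi\mapsto\theta_t(u_g)\xi u_g^*$. This number equals $1$ at $t=0$, is smaller at $t=1$, and takes all intermediate values. The following lemma shows that spectral gap forbids the values just below $1$.

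\begin{lem}\label{lem:gap}
Let $U$ and $\pi$ be unitary representations of $\Gamma$ on $\K$ with $U_g\pi_kU_g^*=\pi_{gkg^{-1}}$. Let $e$ be the projection onto the $U$-invariant vectors. Assume that for some finite $S\subset\Gamma$ and $c\geq1$,
\begin{equation}\label{eq:gap}
\|\xi-e\xi\|^2\leq\frac c{|S|}\sum_{g\in S}\|U_g\xi-\xi\|^2\qquad(\xi\in\K).
\end{equation}
Put $T=|S|^{-1}\sum_{g\in S}e\pi_g^*e\pi_ge$. If $\|T\|>1-1/(4c)$, then there is a non-zero $\xi\in e\K$ with $\pi_g\xi\in e\K$ for all $g\in\Gamma$. In particular, $\|T\|=1$.
\end{lem}
\begin{proof}
Choose a unit vector $\xi_0\in e\K$ with $|S|^{-1}\sum_{g\in S}\|(1-e)\pi_g\xi_0\|^2<1/(4c)$. Restrict $\pi$ to the cyclic subspace of $\xi_0$, and let $M$ be the von Neumann algebra it generates. Since $\xi_0$ is $U$-invariant, it is a trace vector. So the subspace is $L^2(M)$, and $U_g$ acts on it as $\Ad(\pi_g)$. Hence $e$ acts on it as the center-valued trace $y\mapsto y^\natural$.

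Suppose that $M$ has no abelian summand. Then there is a unitary $y\in M$ with $y^\natural=0$: use a symmetry on the type II$_1$ part, and the diagonal matrix of $n$-th roots of unity on the type I$_n$ part. We have
$$
\|\pi_gy\pi_g^*-y\|_2=\|[\pi_g-\pi_g^\natural,y]\|_2\leq2\|(1-e)\pi_g\xi_0\| .
$$
Now \eqref{eq:gap} gives $1=\|y\|_2^2<1$, which is absurd. Thus $Mz$ is abelian for a non-zero central projection $z$. Then $\pi_gz$ is central for all $g$, and we take $\xi=z\xi_0$.
\end{proof}

\begin{thm}\label{thm:bernoulli}
Let $\Gamma$ be a countable non-amenable group, and let $\alpha$ be the Bernoulli shift on $A=\bigotimes_\Gamma M_2$. For every simple separable nuclear C$^*$-algebra $D$ with a tracial state, $\alpha\otimes\id_D$ is not approximately representable.
\end{thm}
\begin{proof}
Put $B=A\otimes A\otimes D$, with the action $\alpha\otimes\alpha\otimes\id$ and a product tracial state. Join $1$ to the flip unitary by a path of unitaries $w_t\in M_2\otimes M_2$. The automorphisms $\theta_t=\big(\bigotimes_\Gamma\Ad(w_t)\big)\otimes\id_D$, $t\in[0,1]$, are equivariant and point-norm continuous in $t$. We have $\theta_0=\id$, and $\theta_1$ exchanges the two copies of $A$.

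Let $U$ be the representation of $\Gamma$ on $\mathcal L=L^2(B)$ induced by the action, and let $e$ be the projection onto $L^2(D)$. On $L^2(A\otimes A)\ominus\mathbb C$, the shift permutes an orthonormal basis of elementary tensors with finite stabilizers. So $U$ on $(1-e)\mathcal L$ is contained in a multiple of the regular representation. By non-amenability, \eqref{eq:gap} holds on $\mathcal L$ for some $S$ and $c$.

The Hilbert space ultrapower $\mathcal L^\omega$ is an $M(B)^\omega$-bimodule. Let $\K$ be the closed span of $D\mathcal L^\omega D$. It is invariant under $U$ and $e$, and \eqref{eq:gap} holds on it.

Suppose that $x_g=(x_{g,n})_n\in(A\otimes1\otimes D)^\omega$ approximately represent $\alpha\otimes\id_D$. These elements commute with $D$, and their defects act as zero on $\K$ from both sides. For $t\in[0,1]$, define operators on $\mathcal L$ by
$$
\pi_{g,n}(t)\xi=\theta_t(x_{g,n})\xi x_{g,n}^*,\qquad T_n(t)=\frac1{|S|}\sum_{g\in S}e\pi_{g,n}(t)^*e\pi_{g,n}(t)e .
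$$
For a sequence $\mathbf t=(t_n)_n$ in $[0,1]$, the operators $(\pi_{g,n}(t_n))_n$ restrict to a unitary representation $\pi^{\mathbf t}$ on $\K$. It satisfies $U_g\pi_k^{\mathbf t}U_g^*=\pi^{\mathbf t}_{gkg^{-1}}$. The operator $T^{\mathbf t}$ of Lemma \ref{lem:gap} is the restriction of $(T_n(t_n))_n$.

Fix a positive $d\in D$ of norm one, and let $L\xi=d\xi d$. The simple C$^*$-algebra $D\otimes D^{\mathrm{op}}$ acts nondegenerately on $\K$ and commutes with $T^{\mathbf t}$. So it acts faithfully on every non-zero spectral subspace of $T^{\mathbf t}$. As $L$ is self-adjoint and maps $\mathcal L^\omega$ into $\K$, we get
\begin{equation}\label{eq:norm}
\|T^{\mathbf t}\|=\|T^{\mathbf t}L\|=\lim_{n\to\omega}\|T_n(t_n)L\| .
\end{equation}

For the constant sequence $\mathbf 0$, the vector $d\in e\K$ is $\pi^{\mathbf 0}$-invariant. Hence $\|T^{\mathbf 0}\|=1$.

For the constant sequence $\mathbf 1$, let $g\neq\iota$, and suppose that $\xi$ and $\eta=\pi_g^{\mathbf 1}\xi$ both lie in $e\K$. Every $a\in A\otimes1\otimes1$ commutes with $\xi$, $\eta$ and $\theta_1(x_g)$. Therefore
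$$
a\eta=\theta_1(x_g)\xi ax_g^*=\eta\alpha_g(a)=\alpha_g(a)\eta .
$$
Since $\|(a-\alpha_g(a))\eta\|=\|a-\alpha_g(a)\|_2\|\eta\|$, this forces $\xi=0$. By Lemma \ref{lem:gap}, $\|T^{\mathbf 1}\|\leq1-1/(4c)$.

Each function $t\mapsto\|T_n(t)L\|$ is continuous. By \eqref{eq:norm} and the intermediate value theorem, there is $\mathbf t$ with $\|T^{\mathbf t}\|=1-1/(8c)$. This contradicts Lemma \ref{lem:gap}.
\end{proof}

\begin{cor}\label{cor:amenable}
Conditions (i), (ii) and (iii) in Theorem B are equivalent.
\end{cor}
\begin{proof}
Corollary \ref{cor:mono} shows that (i) implies (ii). The Bernoulli shift of a finite group is implemented by a unitary representation, and that of an infinite group is outer on the weak closure. So (ii) implies (iii). Theorem \ref{thm:bernoulli} shows that (iii) implies (i).
\end{proof}

For non-simple algebras, approximate representability of $\alpha\otimes\id_\W$ cannot be tested in factor representations, even when the group is finite.

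\begin{ex}\label{ex:nonsimple}
Let $\Gamma$ be a finite non-abelian group, with regular representation $\rho$ in $M_n$ and commutator subgroup $K$. Put $A=\{f\in C([0,1],M_n)\mid f(0)\in\mathbb C1\}$ and $\alpha=\Ad(\rho)$. This action fixes all ideals and all traces. In each factor representation, it is implemented by a unitary representation of $\Gamma$ in the factor.

Suppose that an equivariant homomorphism $\Psi$ extends $A\otimes\W\to(A\otimes\W)^\omega$. Put $z=1-|K|^{-1}\sum_{k\in K}\lambda_k$, and write $\Psi(z\otimes w)=(y_j)_j$ for some $w$ of norm one. Since $\W$ is simple, $\lim_\omega\|y_j(t_j)\|\in\{0,1\}$ for every sequence $(t_j)_j$ in $[0,1]$. At $t=0$ the action is trivial, so equivariance identifies $\lambda_{gkg^{-1}}$ with $\lambda_k$, and the limit is $0$. At $t=1$ the limit is $1$, because otherwise $K$ would act trivially on $M_n$. The intermediate value theorem gives a contradiction.
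\end{ex}

\begin{ex}\label{ex:nonnuclear}
The algebra $A=C_r^*(\mathbb F_2)$ is simple, exact and monotracial. Let $\alpha$ be the automorphism of order two which sends the two canonical generators to their negatives. Suppose that a unitary $u$ in the tracial ultrapower of $L(\mathbb F_2)\bar\otimes\R$ implements $\alpha$ on $A$. Then $u$ commutes with the non-amenable subgroup of words of even length. This subgroup acts by conjugation on $\mathbb F_2\setminus\{\iota\}$ with cyclic stabilizers. By spectral gap, $u$ lies in the ultrapower of $\R$ and so commutes with $A$, which is absurd. Thus $\tilde\alpha$ is outer, so (a), (b) and (c) hold, but $\alpha\otimes\id_\W$ is not approximately representable.
\end{ex}

\end{document}
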